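\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Local KMS and Local Equilibrium States:\\ A Short Proof of Equivalence, with a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
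The theorem of Gransee, Pinamonti and Verch identifies their local KMS (LKMS) condition with the local thermal equilibrium (LTE) condition of Buchholz, Ojima and Roos, for analytic Hadamard states of the Klein-Gordon field. We give a short proof, based on Liouville's theorem, which treats all masses and all orders, finite or infinite, together and carries over to mixed temperatures. The statement needs a correction, because the implication from LKMS to LTE is false as originally formulated. Time-clustering must be required near the time axis, and not only on it, and the continued two-point function must obey the commutation relations. We prove the equivalence with these two amendments and show by explicit states that neither can be omitted. The implication from LTE to LKMS is also obtained in its original form.
\end{abstract}

\section{Introduction}

Global equilibrium of a quantum field is expressed by the KMS condition \cite{BR97}. There are two related proposals for what it should mean that a state has a temperature at a single spacetime point $q$. Buchholz, Ojima and Roos \cite{BOR02} ask that certain observables located at $q$, the balanced derivatives of the Wick square, take their equilibrium values. This is the LTE condition. Gransee, Pinamonti and Verch \cite{GPV15} ask that the correlation function
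\[
 w_q(z)=\omega\big(\phi(q-z/2)\,\phi(q+z/2)\big)
\]
have a continuation in the relative time with boundary values of KMS type, and that this continuation decay at large times. This is the LKMS condition. The main result of \cite{GPV15}, Theorem 3.8, asserts that for analytic Hadamard states the two conditions are equivalent to each other and to a third condition in momentum space. Theorems 3.13, 4.6 and 4.10 there are the versions for finite order and for mixed temperature.

The proof in \cite{GPV15} is the only one known to us; it is summarized in \cite{Gra16a} and used in \cite{Gra16b}. It constructs $w_q$ by the pullback theorems for wave front sets, handles the balanced derivatives by polarization, and moves between position and momentum space by the Fourier-Laplace theory of tube domains, applied in both directions. The argument is then repeated for finite order.

The proof given here needs none of these tools. After subtraction of the vacuum, the LTE condition is a statement about a Taylor series, and the continuation required by the LKMS condition is an explicit integral. For the converse we subtract this integral from the given continuation. The commutators cancel, so the difference is periodic in imaginary time. By Liouville's theorem it does not depend on time, and clustering makes it vanish.

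This argument also shows what has to be assumed, and it turns out that \emph{the original LKMS condition does not imply the LTE condition}. There are two independent reasons. First, the time-independent difference is a function of the spatial separation $\vec z$. In \cite{GPV15} it is taken to be a constant, and clustering is imposed only at $\vec z=0$. A squeezed thermal state shows that this is not enough, for any mass. Second, the proof in \cite{GPV15} applies the commutation relations to a tempered extension of $w_q$ to all of $\IR^4$, whereas the hypotheses provide them only near $z=0$. If they are not required of the extension, the vacuum is an LKMS state of order one at every temperature. We therefore prove the equivalence with these two points amended. The class of states, the regions, the masses and the orders remain those of \cite{GPV15}.

The ingredients of the proof are classical. Periodicity and Liouville's theorem give the invariance of KMS states \cite[Sec.~5.3]{BR97}, and Gaussian smoothing is the usual way to produce analytic elements in that theory. Closest to our argument is Sanders' comparison of two KMS two-point functions on a stationary spacetime \cite{San13}; see also Kay's uniqueness theorem \cite{Kay85}. For the momentum space condition we divide in the energy variable, as \cite{GPV15} does. This step is found in the work of Bros and Buchholz \cite{BB96}, who remove the zero-energy ambiguity by clustering at every fixed spatial separation.

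Section 2 fixes the setting. Section 3 contains the equivalence theorem with its proof, followed by the statements of the counterexamples. Mixed temperatures are treated in Section 4, and Section 5 is a brief summary. Conventions are listed in Appendix A, and the counterexamples are verified in Appendix B.

\section{Preliminaries}

Let $\cM$ be a globally hyperbolic open region of Minkowski spacetime $\IM=\IR^4$, and let $\cA(\cM)$ be the $*$-algebra of the hermitian Klein-Gordon field $\phi$ of mass $m\ge0$ on $\cM$. Fix an inverse temperature vector $\bb=\beta e\in V_+$, where $e$ is a unit vector, and use coordinates $z=(t,\vec z\,)$ in which $e=(1,\vec 0\,)$. On the positive mass shell we write
\[
 p=(\eps,\vec p\,),\qquad \eps=\sqrt{|\vec p\,|^2+m^2},\qquad
 d\mu=\frac{d^3\vec p}{(2\pi)^3\,2\eps},\qquad n=\frac1{e^{\beta\eps}-1}.
\]
The measure $n\,d\mu$ is finite, also for $m=0$. The two-point functions of the vacuum and of the thermal reference state $\omega_\bb$ are $\omega_2^\vac(x,y)=w_\vac(y-x)$ and $\omega_2^\bb(x,y)=w_\bb(y-x)$, with the tempered distributions
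\begin{equation}\label{eq:thermal}
 w_\vac(z)=\int d\mu\,e^{ipz},\qquad
 w_\bb=w_\vac+r_\bb,\qquad r_\bb(z)=2\int d\mu\,n\cos(pz).
\end{equation}
The function $r_\bb$ is even, and it is real-analytic because $n$ decays exponentially. Writing $u^-(z)=u(-z)$, we have $[\phi(x),\phi(y)]=C(y-x)\mathbf 1$, where
\begin{equation}\label{eq:C}
 C=w_\vac-w_\vac^-=w_\bb-w_\bb^- .
\end{equation}

A state $\omega$ on $\cA(\cM)$ is an \emph{analytic Hadamard state} if its two-point function $\omega_2$ has the same analytic wave front set as $\omega_2^\vac$ over $\cM\times\cM$. This set consists of points $(x,k;y,-k)$ with $k_0>0$ \cite{SVW02}. We use only the standard reformulation that
\[
 W=\omega_2-\omega_2^\vac\quad\text{is a symmetric real-analytic function on }\cM\times\cM .
\]
Indeed, $W$ is symmetric by the commutation relations. Its analytic wave front set is thus invariant under exchange of the two arguments, which reverses the sign of $k_0$, so it is empty. Conversely, adding an analytic function does not change an analytic wave front set.

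Given $q\in\cM$, let $\cU_q$ be an open neighbourhood of $0\in\IR^4$ with $q\pm\frac12\cU_q\subset\cM$. As is implicit in \cite{GPV15}, we take $\cU_q$ connected and invariant under $z\mapsto-z$. The \emph{relative-variable two-point function} of $\omega$ at $q$ is
\begin{equation}\label{eq:wq}
 w_q=w_\vac+r_q\in\cD'(\cU_q),\qquad r_q(z)=W(q-z/2,\,q+z/2).
\end{equation}
This is the pullback of $\omega_2$ considered in \cite{GPV15}, because $\omega_2^\vac$ depends only on $y-x=z$. The function $r_q$ is even and real-analytic.

\subsection{The LTE condition}

The balanced derivatives of the Wick square at $q$ are the limits, as $z\to0$ from spacelike directions, of the $z$-derivatives of
\[
 \phi(q+z)\phi(q-z)-\omega_2^\vac(q+z,q-z)\mathbf 1 .
\]
Throughout, $N\in\IN_0\cup\{\infty\}$.

\begin{defi}[\cite{BOR02,GPV15}]
The state $\omega$ is a \emph{$[\bb,q,N]$-LTE state} if $\omega$ and $\omega_\bb$ agree on all balanced derivatives at $q$ of order at most $N$.
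\end{defi}

Call an even real-analytic function $R$ on $\cU_q$ a \emph{remainder of order $N$} if $\partial^\alpha R(0)=0$ for all multi-indices with $|\alpha|\le N$. The only remainder of order $\infty$ is $R=0$. The balanced derivative with multi-index $\alpha$ has the expectation value $(-2)^{|\alpha|}\partial^\alpha r_q(0)$ in $\omega$, and $w_\bb-w_q=r_\bb-r_q$. For an analytic Hadamard state we therefore have
\begin{equation}\label{eq:LTE}
 \omega\text{ is a $[\bb,q,N]$-LTE state}\iff w_\bb-w_q\text{ is a remainder of order }N .
\end{equation}
It makes no difference if one admits only derivatives along spacelike vectors, since a Taylor polynomial that vanishes on an open set is zero.

\section{The equivalence theorem for sharp temperature}

Let $S_\beta=\{\tau\in\IC:0<\im\tau<\beta\}$. By a \emph{strip function} we mean a continuous function $F$ on $S_\beta\times\IR^3$ which is holomorphic in $\tau$, and polynomially bounded in $(\tau,\vec z\,)$ whenever $\im\tau$ is confined to a compact subset of $(0,\beta)$. We write $F_\sigma(z)=F(t+i\sigma,\vec z\,)$, and $h_t(z)=h(z-te)$ for a test function $h$.

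In \cite{GPV15} the functions are required to be holomorphic on the ``flat tube'' $S_\beta\times\IR^3$. One may read this as holomorphy in an open neighbourhood in $\IC^4$. All the functions that we exhibit have this stronger property, so our results hold under either reading.

We begin with the continuation of the equilibrium two-point function.

\begin{lemma}\label{lem:K}
The integral
\begin{equation}\label{eq:K}
 K_\sigma(z)=\int d\mu\,(1+n)\left(e^{-\sigma\eps}e^{ipz}+e^{-(\beta-\sigma)\eps}e^{-ipz}\right),\qquad 0<\sigma<\beta,
\end{equation}
defines a strip function $K$, and the following hold.
\begin{itemize}
\item[(i)] $K_\sigma\to w_\bb$ and $K_{\beta-\sigma}\to w_\bb^-$ in $\cS'(\IR^4)$ as $\sigma\to0^+$.
\item[(ii)] $K(t+i\sigma,\vec z\,)\to0$ and $w_\bb(h_t)\to0$ as $|t|\to\infty$, for all $\sigma$, $\vec z$ and $h\in\cS(\IR^4)$.
\item[(iii)] $\widehat w_\bb(p)=e^{\bb p}\,\widehat w_\bb(-p)$.
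\end{itemize}
\end{lemma}

\begin{proof}
The integrand is entire in $(t+i\sigma,\vec z\,)$. The integral converges absolutely and locally uniformly for $|\im\vec z\,|<\min(\sigma,\beta-\sigma)$, and it is bounded for real $\vec z$ and $\sigma$ in a compact subset of $(0,\beta)$. Since $n=e^{-\beta\eps}(1+n)$, setting $\sigma=0$ in \eqref{eq:K} gives the expression \eqref{eq:thermal} for $w_\bb$, from which (iii) is read off. Smearing with a Schwartz function and using dominated convergence gives the first limit in (i). The second follows from $K_{\beta-\sigma}=K_\sigma^-$. In polar coordinates with $\eps$ as radial variable, each expression in (ii) is a sum of two integrals $\int_m^\infty f_\pm(\eps)e^{\pm i\eps t}\,d\eps$ with $f_\pm\in L^1$, and the Riemann-Lebesgue lemma applies.
\end{proof}

The converse direction rests on the next lemma.

\begin{lemma}\label{lem:Liouville}
A strip function $D$ with $D_\sigma-D_{\beta-\sigma}\to0$ in $\cS'(\IR^4)$ as $\sigma\to0^+$ does not depend on $\tau$.
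\end{lemma}

\begin{proof}
For $a>0$ and $\vec y\in\IR^3$, let $h(s,\vec z\,)=(a/\pi)^2\exp(-as^2-a|\vec z-\vec y\,|^2)$ and put
\[
 g(\tau)=\int ds\,d^3\vec z\;D(s+i\sigma,\vec z\,)\,h(s+i\sigma-\tau,\vec z\,),\qquad\tau\in\IC .
\]
The function $g$ is entire, and polynomially bounded for $0\le\im\tau\le\beta$. By Cauchy's theorem it does not depend on the choice of $\sigma\in(0,\beta)$. In particular,
\begin{equation}\label{eq:g}
 g(t+i\sigma)=D_\sigma(h_t),\qquad t\in\IR,\quad 0<\sigma<\beta .
\end{equation}
The hypothesis now gives $g(t)=g(t+i\beta)$ for real $t$, so $g$ has period $i\beta$ and is polynomially bounded on $\IC$. By Liouville's theorem $g$ is a polynomial, and a periodic polynomial is constant. Thus \eqref{eq:g} is independent of $t+i\sigma$. So is its limit for $a\to\infty$, which is $D(t+i\sigma,\vec y\,)$.
\end{proof}

\subsubsection*{LKMS states of finite and infinite order}

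\begin{defi}\label{def:LKMS}
An analytic Hadamard state $\omega$ on $\cA(\cM)$ satisfies the \emph{$[\bb,q,N]$-LKMS condition} if there are a strip function $F$ and a remainder $R$ of order $N$ such that:
\begin{itemize}
\item[(a)] $F_\sigma\to w_q+R$ and $F_{\beta-\sigma}\to(w_q+R)^-$ in $\cD'(\cU_q)$ as $\sigma\to0^+$;
\item[(b)] $F_\sigma-F_{\beta-\sigma}\to C$ in $\cS'(\IR^4)$ as $\sigma\to0^+$;
\item[(c)] $F(t+i\sigma,\vec z\,)\to0$ as $|t|\to\infty$, for all $\sigma\in(0,\beta)$ and all $\vec z$ in a neighbourhood of $\vec0$.
\end{itemize}
\end{defi}

The original condition \cite[Defs.~3.7 and 3.12]{GPV15} consists of (a), together with (c) for $\vec z=0$. On $\cU_q$ the limit in (b) already follows from (a). In particular, (b) is automatic if $\cU_q=\IR^4$ and the limits in (a) are taken in $\cS'(\IR^4)$.

\begin{theorem}\label{thm:main}
Let $m\ge0$, $\bb\in V_+$, $q\in\cM$ and $N\in\IN_0\cup\{\infty\}$. For an analytic Hadamard state $\omega$ on $\cA(\cM)$ the following statements are equivalent.
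\begin{itemize}
\item[(i)] $\omega$ is a $[\bb,q,N]$-LTE state.
\item[(ii)] $\omega$ satisfies the $[\bb,q,N]$-LKMS condition.
\item[(iii)] For some remainder $R$ of order $N$, the distribution $w_q+R$ has an extension $T\in\cS'(\IR^4)$ such that
\begin{itemize}
\item[(a$'$)] $\widehat T(p)=e^{\bb p}\,\widehat T(-p)$;
\item[(b$'$)] $T-T^-=C$;
\item[(c$'$)] $T(h_t)\to0$ as $|t|\to\infty$, for all test functions $h$ supported in a fixed neighbourhood of $0$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii),(iii). Take $R=w_\bb-w_q$, $F=K$ and $T=w_\bb$. All requirements follow from \eqref{eq:LTE}, \eqref{eq:C} and Lemma \ref{lem:K}.

For the two converses it suffices, by \eqref{eq:LTE}, to show that $w_q+R=w_\bb$ near $z=0$.

(ii)$\Rightarrow$(i). Both $F$ and $K$ satisfy (b), so $F-K$ is independent of $\tau$ by Lemma \ref{lem:Liouville}. Both satisfy (c), so $F=K$ for $\vec z$ near $\vec0$. Letting $\sigma\to0^+$ and using (a) gives $w_q+R=w_\bb$ near $0$.

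(iii)$\Rightarrow$(i). The distribution $u=T-w_\bb$ is even by (b$'$), so (a$'$) gives $(e^{\beta p_0}-1)\widehat u=0$ in $\cD'(\IR^4)$. Multiplication by the smooth function $p_0/(e^{\beta p_0}-1)$ yields $p_0\widehat u=0$, that is, $\partial_tu=0$. For $h$ as in (c$'$) we obtain $u(h)=u(h_t)\to0$. Hence $T=w_\bb$ near $0$.
\end{proof}

The original form of (iii) consists of (a$'$) and the pointwise limit $T(te)\to0$. This limit also holds for $T=w_\bb$. Indeed, $r_\bb(te)\to0$ by the Riemann-Lebesgue lemma, while the familiar closed form of the vacuum function gives $w_\vac(te)=-1/(4\pi^2t^2)$ for $m=0$ and $w_\vac(te)=O(|t|^{-3/2})$ for $m>0$. Thus (i) implies both conditions of \cite{GPV15} exactly as they are stated there.

\subsubsection*{Necessity of the two amendments}

The following propositions are proved in Appendix B and play no role in the proof above. The first shows that clustering on the time axis alone is insufficient, even when it holds at every point $q$.

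\begin{prop}\label{prop:axis}
For every $m\ge0$ and $\bb\in V_+$ there is a quasifree analytic Hadamard state on $\cA(\IM)$, with tempered two-point function, which has the following properties.
\begin{itemize}
\item[(i)] At every $q\in\IM$, with $\cU_q=\IR^4$ and $R=0$, it satisfies the original LKMS condition together with {\rm(b)}, and the original momentum space condition together with {\rm(b$'$)}.
\item[(ii)] It is not a $[\bb,0,2]$-LTE state, nor a $[\bb',0,\infty]$-LTE state for any $\bb'\in V_+$.
\end{itemize}
\end{prop}

The second shows that the commutator conditions (b) and (b$'$) cannot be dropped, even with the stronger form of clustering.

\begin{prop}\label{prop:ccr}
Let $\bb\in V_+$. In each of the following cases {\rm(a)}, {\rm(c)}, {\rm(a$'$)} and {\rm(c$'$)} can be satisfied at $q=0$, although the expectation value of the Wick square at $0$ differs from that in $\omega_\bb$:
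\begin{itemize}
\item[(i)] $m\ge0$, $N=1$, $\cU_0$ is small enough, and $\omega$ is the vacuum;
\item[(ii)] $m=0$, $N=\infty$, and $\omega$ is a suitable analytic Hadamard state on a double cone.
\end{itemize}
\end{prop}

\section{States with mixed temperature}

Let $\rho$ be a probability measure with compact support in $V_+$. A \emph{$[\rho,q,N]$-LTE state} is defined as in Section 2, with $\int d\rho(\bb)\,\omega_\bb$ as the reference state. The following definition is that of \cite{GPV15}, now based on Definition \ref{def:LKMS}.

\begin{defi}
An analytic Hadamard state on $\cA(\cM)$ satisfies the \emph{$[\rho,q,N]$-LKMS condition} if $w_q-\int d\rho(\bb)\,w_q^\bb$ is a remainder of order $N$, where each $w_q^\bb$ is the relative-variable two-point function at $q$ of some $[\bb,q,\infty]$-LKMS state.
\end{defi}

\begin{theorem}
For analytic Hadamard states on $\cA(\cM)$ and every $N\in\IN_0\cup\{\infty\}$, the $[\rho,q,N]$-LTE and $[\rho,q,N]$-LKMS conditions are equivalent.
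\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:LTE}, every $[\bb,q,\infty]$-LKMS state has $w_q^\bb=w_\bb$ on $\cU_q$, and the restriction of $\omega_\bb$ is such a state. The LKMS condition therefore says that $r_q-r_\rho$ is a remainder of order $N$, where
\[
 r_\rho(z)=\int d\rho(\bb)\,r_\bb(z)=2\int d\rho(\bb)\int d\mu\,\frac{\cos(pz)}{e^{\bb p}-1}.
\]
In a fixed frame we have $\bb p\ge c\,\eps$ on the support of $\rho$, for some $c>0$. Hence $r_\rho$ is even and real-analytic, and may be differentiated under the integrals. As in \eqref{eq:LTE}, the LTE condition also says that $r_q-r_\rho$ is a remainder of order $N$.
\end{proof}

Taking a point mass for $\rho$ shows that the amendments are needed here as well.

\section{Summary and outlook}

The KMS boundary condition and the commutator determine the continued two-point function up to a function of the spatial separation, and clustering near the time axis removes this function near the origin. Together with the integral \eqref{eq:K}, this proves the equivalence of the LKMS and LTE conditions at every order. Results that deduce $w_q=w_\bb$ from the LKMS condition, such as those of \cite{Gra16b}, should be read with Definition \ref{def:LKMS}.

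Condition (b) involves the commutator at arbitrarily large separations. Proposition \ref{prop:ccr} indicates that a version of the LKMS condition on curved spacetimes will need a substitute for this information. We do not know whether a purely local one exists.

\appendix
\section{Notation and conventions}

The metric has signature $(+,-,-,-)$, so $pz=p_0t-\vec p\cdot\vec z$, and $V_+$ is the open forward light cone. Subscripts $1,2,3$ denote Cartesian components of spatial vectors. Limits of distributions are weak limits. The Fourier transform is $\widehat h(p)=\int d^4z\,e^{-ipz}h(z)$, and $\widehat h(k)=\int ds\,e^{-iks}h(s)$ in one variable. The sign is chosen so that, with the ordering in \eqref{eq:wq}, relation (a$'$) has the same form as in \cite{GPV15}. That relation is an identity in $\cD'(\IR^4)$.

\section{Proofs of the counterexamples}

We use the following standard fact \cite{KW91}. A distributional bisolution $\omega_2$ of the Klein-Gordon equation with $\omega_2(x,y)-\omega_2(y,x)=C(y-x)$ and $\omega_2(\bar f,f)\ge0$ for all test functions $f$ is the two-point function of a quasifree state.

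\begin{proof}[Proof of Proposition \ref{prop:axis}]
Let $b(\vec p\,)=n\,p_1p_2/|\vec p\,|^2$. This function is even and real, and $|b|\le n$. Put
\[
 \omega_2=\omega_2^\bb+\Delta,\qquad
 \Delta(x,y)=2\int d\mu\;b\,\cos\big(\eps(x_0+y_0)\big)\cos\big(\vec p\cdot(\vec y-\vec x)\big).
\]
The function $\Delta$ is a bounded, symmetric, real-analytic bisolution. For a test function $f$ let $f_\pm(\vec p\,)=\int d^4x\,f(x)e^{\pm i\eps x_0-i\vec p\cdot\vec x}$. Then
\[
 \omega_2(\bar f,f)=\int d\mu\left((1+n)|f_+|^2+n|f_-|^2+2b\operatorname{Re}\big(\overline{f_+}f_-\big)\right)
 \ge\int d\mu\,n\big(|f_+|-|f_-|\big)^2\ge0 .
\]
So $\omega_2$ defines a quasifree analytic Hadamard state. At any point $q$ it has
\[
 w_q(z)=w_\bb(z)+d_q(\vec z\,),\qquad
 d_q(\vec z\,)=2\int d\mu\;b\,\cos(2\eps q_0)\cos(\vec p\cdot\vec z\,).
\]
The function $d_q$ is even, bounded on $\IR^3$ and holomorphic for $|\im\vec z\,|<\beta$. Moreover $d_q(\vec0\,)=0$, because $b$ is odd in $p_1$.

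Consequently $F=K+d_q$ satisfies (a) and (b), and it coincides with $K$ at $\vec z=0$. As a distribution on $\IR^4$, $d_q$ has a Fourier transform which is an even measure supported in $\{p_0=0\}$. Hence $T=w_\bb+d_q$ satisfies (a$'$) and (b$'$), and $T(te)=w_\bb(te)\to0$. This proves (i).

At $q=0$, however,
\[
 \partial_1\partial_2(r_0-r_\bb)(0)=\partial_1\partial_2d_0(\vec0\,)=-2\int d\mu\;n\,\frac{p_1^2p_2^2}{|\vec p\,|^2}<0 ,
\]
so the state is not a $[\bb,0,2]$-LTE state. If it were a $[\bb',0,\infty]$-LTE state, then $d_0=r_{\bb'}-r_\bb$ on $\IR^4$ by \eqref{eq:LTE}. The left side is independent of $t$, and the right side tends to zero as $|t|\to\infty$ by the Riemann-Lebesgue lemma. This would force $d_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ccr}]
Consider
\[
 G(\tau)=\frac1{2-\cosh(2\pi\tau/\beta)},\qquad \ell=\frac\beta{2\pi}\operatorname{arcosh}2 .
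\]
The function $G$ is even, has period $i\beta$, and satisfies $G(0)=1$. Its only singularities are poles at $\pm\ell+i\beta\mathbb Z$, and it decays exponentially as $|\operatorname{Re}\tau|\to\infty$, uniformly in $\im\tau$. Let $H$ be a constant multiple of $G$ or of $G^2$, and let $H_+(s)=H(s+i0)$ be its tempered boundary value. For $v\in\{0,1\}$ put
\[
 F(\tau,\vec z\,)=K(\tau,\vec z\,)+H(\tau-vz_1),\qquad T(z)=w_\bb(z)+H_+(t-vz_1).
\]
Then $F$ is a strip function, and (c) and (c$'$) hold. By a shift of contour, $e^{-\beta k/2}\widehat H_+(k)$ is the Fourier transform of the even function $H(s+i\beta/2)$, so $\widehat H_+(k)=e^{\beta k}\widehat H_+(-k)$. The Fourier transform of $H_+(t-vz_1)$ is $(2\pi)^3\widehat H_+(p_0)\delta(p_1-vp_0)\delta(p_2)\delta(p_3)$, and (a$'$) follows. Finally, since $H$ is even and periodic, (a) holds and $T$ extends $w_0+R$, provided that
\begin{equation}\label{eq:match}
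 |t-vz_1|<\ell\quad\text{and}\quad (w_0+R)(z)=w_\bb(z)+H(t-vz_1)\qquad\text{on }\cU_0 .
\end{equation}

(i) Take $v=0$, $H=-r_\bb(0)G$ and $\cU_0\subset\{|t|<\ell\}$. The function $R(z)=r_\bb(z)+H(t)$ is even and analytic and vanishes at $0$, so it is a remainder of order one. It satisfies \eqref{eq:match} with $w_0=w_\vac$. The Wick square has the value $0$ in the vacuum and the value $r_\bb(0)>0$ in $\omega_\bb$.

(ii) Let $\cM=\{x:|x_0|+|\vec x\,|<\ell/2\}$ and $\cU_0=2\cM$. The function $\varphi(x)=G(2x_0-2x_1)$ is a real-valued analytic solution of the wave equation on $\cM$. Hence $\omega_2^\bb+\varphi\otimes\varphi$ defines a quasifree analytic Hadamard state on $\cA(\cM)$. It has $w_0(z)=w_\bb(z)+G(t-z_1)^2$, which is \eqref{eq:match} with $v=1$, $H=G^2$ and $R=0$. Its Wick square at $0$ has the value $r_\bb(0)+1$.
\end{proof}

\end{document}
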